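\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\Dim{\Delta_+^{\rm im}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Toric varieties and Kac-Moody root systems]
{The functor of toric varieties associated with Kac-Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Blume described the functor of the toric variety of a finite
root system by one morphism to $\P^1$ for each pair of opposite roots and
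one equation for each relation $\alpha+\beta=\gamma$. We extend their
theorem to all Kac-Moody root systems: the same data classify morphisms
to the inverse limit of the normal toric varieties of the finite
arrangements of root hyperplanes. The main step is to show that every
positive system generates a saturated submonoid of the root lattice.
The description also holds for restricted root systems and for ideals
of finite root systems.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finite root system. Its Weyl chambers form the fan of a
smooth projective toric variety $X(R)$, and each root extends from a
character of the dense torus to a morphism $X(R)\to\P^1$. Batyrev and
Blume \cite[Thm.\ 1.20]{BB11a} proved that these morphisms are universal:
to give a morphism $Y\to X(R)$ is to give morphisms
$(t_\alpha:t_{-\alpha})\colon Y\to\P^1$ such that
\begin{equation}\label{eq:triple}
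t_\alpha t_\beta t_{-\gamma}=t_{-\alpha}t_{-\beta}t_\gamma
\qquad\text{for all roots }\alpha,\beta,\gamma
\text{ with }\alpha+\beta=\gamma .
\end{equation}
The set of such families is denoted by $F_R(Y)$. They used this functor
to identify $X(A_n)$ with the moduli space of Losev and Manin
\cite{LM00}, and to study the other classical types \cite{BB11b}.
Cuntz, Ren and Trautmann \cite{CRT12} extended the embedding into a
product of projective lines to finite crystallographic arrangements.

Here we remove the finiteness hypothesis. Let $\Delta$ be the set of all
roots, real and imaginary, of the Kac-Moody algebra of an arbitrary
generalised Cartan matrix, symmetrisable or not. The Weyl chambers still
define a smooth toric scheme. In the untwisted affine case it is the
closure of the torus in Solis's wonderful embedding of the loop group
\cite{So12}. But the chambers cover only the Tits cone, so this scheme
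accounts for only a part of $F_\Delta$. Instead we take, for each finite
set $B\subset\Delta$ generating the root lattice, the normal projective
toric variety $X(B)$ of the arrangement of hyperplanes $\alpha^\perp$,
$\alpha\in B$. Our main result, Theorem \ref{thm:main}, is that
\[
F_\Delta(Y)\;=\;\varprojlim_B\,\Mor(Y,X(B))
\qquad\text{for every scheme }Y .
\]
For finite $\Delta$ this is the theorem of Batyrev and Blume. The result
remains true after intersecting $\Delta$ with, or projecting it along,
any subspace spanned by roots. We also prove it for all ideals of finite
root systems (Theorem \ref{thm:ideal}), where the limit is a single
projective variety.

The form of the statement is forced. For infinite $\Delta$ no scheme
represents $F_\Delta$. The normal varieties $X(B)$ cannot be replaced by
smooth ones if the matrix is affine of size at least $4$ or indefinite of
size at least $3$. The statement becomes false in general if the
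imaginary roots are left out.

In the finite case the theorem rests on the existence of simple roots for
each positive system. A total order on the root lattice of $\Delta$
defines a positive system $P$ which usually has no basis of simple roots,
and the monoid generated by $P$ need not be finitely generated. We prove
that this monoid is nevertheless always saturated (Theorem
\ref{thm:sat}). This is the main point of the paper. A second, easier
ingredient is that all additive relations between roots can be reduced to
relations with three terms. It is close to a recent theorem of Douglas
\cite{Do26} on closed sets of roots in the symmetrisable case, and like
that theorem it uses a separation lemma of Marquis \cite{Ma18}. The sets
$\{\alpha;\,t_{-\alpha}\neq0\}$ attached to points of $F_\Delta$ are the
parabolic sets of roots. Dimitrov, Futorny and Grantcharov \cite{DFG09}
described them by flags of linear forms in the affine case, following
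earlier work of Futorny.

\medskip

{\bf Outline of the paper.}
In Section \ref{sec:general} we define $X(R)$ and $F_R$ for any symmetric
generating set $R$ of a lattice and show that they agree under two
combinatorial conditions. In Section \ref{sec:KM} we verify these
conditions for Kac-Moody root systems, and discuss representability and
smoothness. Section \ref{sec:appl} treats ideals of finite root systems.
It also contains an affine analogue of the Losev-Manin space and a
saturation theorem for deformed preprojective algebras.

\section{Toric varieties associated with sets of roots and their functor}
\label{sec:general}

\subsection{The inverse system \boldmath $X(R)$}
Let $M$ be a lattice, $N$ its dual and $T=\Spec\Z[M]$. By a {\sl set of
roots} we mean a subset $R\subseteq M\setminus\{0\}$, finite or not, that
generates $M$ and satisfies $R=-R$. For $E\subseteq M$ we write $\gen E$
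for the monoid generated by $E$ and $\cone(E)$ for the set of
non-negative rational combinations of elements of $E$. An {\sl order} is
a total order $\succ$ on $M$ compatible with addition. It extends
uniquely to $M_\Q$. The {\sl positive system} of an order is
$P=\{\alpha\in R;\,\alpha\succ0\}$.

\begin{defi}
For a finite set of roots $B$, let $\Sigma(B)$ be the complete fan in
$N_\Q$ cut out by the hyperplanes $\alpha^\perp$, $\alpha\in B$, and let
$X(B)$ be its normal projective toric variety over $\Z$. For
$B\subseteq B'$ the identity of $T$ extends to a morphism
$X(B')\to X(B)$. For any set of roots $R$ we define $X(R)$ to be the
inverse system of the $X(B)$ for the finite sets of roots
$B\subseteq R$, and we put
\[\Mor(Y,X(R))=\varprojlim_B\Mor(Y,X(B)).\]
\end{defi}

Every linear form on $M$ can be refined to an order. Conversely, a finite
subset of a positive system satisfies no positive linear relation, so
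some linear form is positive on it. Hence the maximal affine charts of
$X(B)$ are the schemes $\Spec\Z[\cone(B\cap P)\cap M]$ for the positive
systems $P$ of $R$.

\begin{ex}
For a finite root system we get the toric variety of Weyl chambers. For
the affine root system $A_1^{(1)}$ with null root
$\delta=\alpha_0+\alpha_1$, the set
$B=\{\pm\alpha_0,\pm\alpha_1,\pm\delta\}$ gives the surface $X(A_2)$.
Adding the roots $\pm(\alpha_i+k\delta)$ for $k=1,2,\ldots$ amounts to
blowing up, again and again, the four fixed points on the two divisors
that correspond to the rays of $\delta^\perp$.
\end{ex}

\subsection{Two conditions, subsystems and quotients}\label{subsec:cond}
A {\sl relation} in $R$ is a nonempty finite sequence of elements of $R$
with sum zero. Repetitions are allowed. We consider two conditions on $R$.
\begin{itemize}
\item[(Z)] Every relation has two terms whose sum lies in $R\cup\{0\}$.
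\item[(S)] Every positive system $P$ satisfies $\cone(P)\cap M=\gen P$.
\end{itemize}

Let $V\subseteq M_\Q$ be a subspace, $M'=M\cap V$ and $M''=M/M'$. Orders
on $M'$ and $M''$ define a {\sl lexicographic order} on $M$, in which one
first compares the images in $M''$. For its positive system $P$, a sum of
elements of $P$ lies in $V$ only if all summands do. So (S) implies
\begin{equation}\label{eq:face}
\cone(P\cap V)\cap M=\gen{P\cap V}.
\end{equation}

\begin{prop}\label{prop:minors}
Let $R$ satisfy {\rm(Z)} and {\rm(S)}, and let $V$ be spanned by elements
of $R$. Then $R'=R\cap V\subset M'$ and the image $R''\subset M''$ of
$R\setminus V$ are sets of roots satisfying {\rm(Z)} and {\rm(S)}.
\end{prop}
\begin{proof}
Choose orders on $M'$ and $M''$ and let $P$ be as above. Since $P\cap V$
spans $V$, each element of $V$ can be moved into $\cone(P\cap V)$ by
adding an element of $\gen{P\cap V}$. By (\ref{eq:face}), $R'$ generates
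$M'$ and satisfies (S). It clearly satisfies (Z). If the image of
$\lambda\in M$ lies in the cone of the positive system of $R''$, then
$\lambda+u\in\cone(P)$ for some $u\in\gen{P\cap V}$. Thus
$\lambda+u\in\gen P$, and projecting gives (S) for $R''$.

Given a relation in $R''$, take a shortest relation in $R$ that consists
of lifts of its terms together with elements of $R'$. Two of its terms
have sum in $R\cup\{0\}$. If one of them were in $R'$, we could shorten
the relation by combining or cancelling them. So both are lifts, which
gives (Z) for $R''$.
\end{proof}

\subsection{The functor of \boldmath $X(R)$}
The following definition is that of \cite[Def.\ 1.17]{BB11a}, applied to
an arbitrary set of roots.

\begin{defi}
{\sl $R$-data} on a scheme $Y$ consist of a line bundle with two
generating sections $t_\alpha,t_{-\alpha}$ for each pair
$\{\pm\alpha\}\subseteq R$, up to isomorphism, subject to the equations
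(\ref{eq:triple}). The case $\alpha=\beta$ is included. We write $F_R(Y)$
for the set of $R$-data on $Y$.
\end{defi}

For $\alpha\in B$, one of the characters $x^{\pm\alpha}$ is regular on
each chart of $X(B)$, so $(x^\alpha:1)$ is a morphism $X(B)\to\P^1$. The
equations (\ref{eq:triple}) for elements of $B$ hold on $T$ and hence on
$X(B)$. Pulling back defines a morphism of functors
\[\Phi_R\colon\Mor(\,\cdot\,,X(R))\to F_R .\]

\begin{lemma}\label{le:long}
If $R$ satisfies {\rm(Z)}, then all $R$-data satisfy
\begin{equation}\label{eq:long}
t_{\gamma_1}\cdots t_{\gamma_m}=t_{-\gamma_1}\cdots t_{-\gamma_m}
\end{equation}
for every relation $\gamma_1,\ldots,\gamma_m$ in $R$.
\end{lemma}
\begin{proof}
We use induction on $m$ and may assume that
$\gamma=\gamma_1+\gamma_2$ lies in $R\cup\{0\}$. If $\gamma=0$, multiply
the equation for $\gamma_3,\ldots,\gamma_m$ by
$t_{\gamma_1}t_{-\gamma_1}$. Otherwise work locally, where one of
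$t_{\pm\gamma}$ is invertible. By (\ref{eq:triple}) there is a function
$h$ with $t_{\gamma_1}t_{\gamma_2}=ht_\gamma$ and
$t_{-\gamma_1}t_{-\gamma_2}=ht_{-\gamma}$. Multiply the equation for
$\gamma,\gamma_3,\ldots,\gamma_m$ by $h$.
\end{proof}

\begin{thm}\label{thm:criterion}
If $R$ satisfies {\rm(Z)} and {\rm(S)}, then $\Phi_R$ is an isomorphism.
\end{thm}
\begin{proof}
For a finite set of roots $B\subseteq R$, let
$Z(B)\subseteq\prod_{\{\pm\alpha\}\subseteq B}\P^1$ be the closed
subscheme given by the equations (\ref{eq:long}) for all relations in
$B$. By Lemma \ref{le:long},
\[F_R(Y)=\varprojlim_B\Mor(Y,Z(B)).\]
A decomposition $B=H\sqcup-H$ defines an affine chart of the product,
with coordinates $y_\alpha=t_\alpha/t_{-\alpha}$ for $\alpha\in H$. In
this chart the equations of $Z(B)$ are the binomials
$\prod y_{\alpha_i}-\prod y_{\beta_j}$ with $\sum\alpha_i=\sum\beta_j$.
They define $\Spec\Z[\gen H]$. Hence $Z(B)$ is integral and contains $T$
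as a dense open subscheme. The characters $x^\alpha$ give a morphism
$X(B)\to Z(B)$. It is proper and dominant, hence surjective, so $Z(B)$ is
already covered by the charts $\Spec\Z[\gen{B\cap P}]$ for the positive
systems $P$.

Fix $B$. We claim that there is a finite set of roots $B'\supseteq B$ in
$R$ such that
\begin{equation}\label{eq:uniform}
\cone(B\cap P)\cap M\subseteq\gen{B'\cap P}
\qquad\text{for every positive system }P.
\end{equation}
For a single $P$ such a set $B'$ exists by (S), since the monoid on the
left is finitely generated. The same $B'$ then works for all orders that
give the same signs to the elements of $B'$. The orders form a closed
subspace of the compact space $\{\pm1\}^{M\setminus\{0\}}$, and those
just described form an open subset of it. So finitely many sets $B'$
suffice for all orders, and their union satisfies (\ref{eq:uniform}).

By (\ref{eq:uniform}) the identity of $T$ extends to a morphism from each
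chart $\Spec\Z[\gen{B'\cap P}]$ to $X(B)$. All our schemes are integral
and separated, so morphisms between them are determined by their
restrictions to $T$. The extensions therefore glue to a morphism
$Z(B')\to X(B)$, and the composites of consecutive arrows in
\[X(B')\to Z(B')\to X(B)\to Z(B)\]
are the transition morphisms. Thus the inverse systems $X(B)$ and $Z(B)$
define the same functor.
\end{proof}

\section{Toric varieties associated with Kac-Moody root systems}
\label{sec:KM}

\subsection{Real and imaginary roots}
Let $A=(a_{ij})$ be a generalised Cartan matrix of size $n$, with root
system $\Delta=\Delta_+\sqcup-\Delta_+$, Weyl group $W$ and root lattice
$M=\bigoplus_i\Z\alpha_i$. We have $\gen{\alpha_j,\alpha_i^\vee}=a_{ij}$.
For $v=\sum v_i\alpha_i\in M_\Q$, the notation $v\geq0$ means that all
$v_i\geq0$; it should not be confused with $\succ$. The support of $v$ is
regarded as a subdiagram of the Dynkin diagram. We call $v$
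{\sl antidominant} if $\gen{v,\alpha_i^\vee}\leq0$ for all $i$. A
subdiagram $J$ has a Weyl group $W_J$ and a root system $\Delta_J$, which
consists of the roots supported in $J$. The set of imaginary roots in
$\Delta_+$ is denoted by $\Dim$. We use the following standard facts.

\begin{itemize}
\item[(K1)] If $\alpha\in\Delta$, $\beta$ is a real root and
$\gen{\alpha,\beta^\vee}<0$, then $\alpha+\beta\in\Delta\cup\{0\}$
\cite[Prop.\ 5.1]{Kac}. For real roots $\alpha,\beta$ the integers
$\gen{\alpha,\beta^\vee}$ and $\gen{\beta,\alpha^\vee}$ are both
positive, both negative or both zero \cite[Ch.\ 5]{MP}.
\item[(K2)] Roots have connected support. The set $\Dim$ is the union of
the $W$-orbits of the nonzero antidominant $v\in M$ with $v\geq0$ and
connected support. A nonzero element of $M$ proportional to an imaginary
root is an imaginary root \cite[Lemma 1.6, Thm.\ 5.4, Prop.\ 5.5]{Kac}.
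\item[(K3)] If $J$ is connected and not of finite type, then for each
$\beta\in\Delta_J\cap\Delta_+$ there is $i\in J$ with
$\beta+\alpha_i\in\Delta$ \cite[Prop.\ 4.9]{Kac}.
\item[(K4)] Let $J$ be connected, and let $v$ be supported in $J$ with
$\gen{v,\alpha_i^\vee}\geq0$ for all $i\in J$. If $J$ is of finite type,
then $v\geq0$. If $v\geq0$ and $\gen{v,\alpha_i^\vee}>0$ for some
$i\in J$, then $J$ is of finite type \cite[Thm.\ 4.3]{Kac}.
\item[(K5)] The stabiliser of an antidominant $v$ is $W_J$, where
$J=\{i;\,\gen{v,\alpha_i^\vee}=0\}$ \cite[Prop.\ 3.12]{Kac}. A finite
subgroup of $W_J$ is conjugate in $W_J$ to a subgroup of a finite
$W_{J'}$ with $J'\subseteq J$ \cite[V, \S4, Ex.\ 2]{Bou}. For $J'$ of
finite type, the intersection of $\Delta_{J'}$ with a subspace is
$W_{J'}$-conjugate to $\Delta_I$ for some $I\subseteq J'$
\cite[VI, \S1.7, Prop.\ 24]{Bou}.
\end{itemize}

If $0\neq\mu\in\cone(\Dim)$, then all conjugates of $\mu$ are $\geq0$,
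and a conjugate of minimal height is antidominant. By (K2), $\mu$ is a
positive multiple of an element of $\Dim$ if and only if this conjugate
has connected support. Part (b) of the next lemma is a form of the
separation lemma of Marquis \cite[Lemma 3.4]{Ma18}.

\begin{lemma}\label{le:im}
Let $c_1,\ldots,c_k\in\Dim$.

{\rm(a)} If $c_1+c_2$ is a root, then every nonzero element of
$\cone(c_1,c_2)$ is a positive multiple of an element of $\Dim$. If
$c_1+c_2$ is not a root, then no real root $\beta$ satisfies
$\gen{c_1,\beta^\vee}>0>\gen{c_2,\beta^\vee}$.

{\rm(b)} If $\sum c_l$ is antidominant and no sum $c_l+c_m$ with
$l\neq m$ is a root, then the $c_l$ are antidominant and their supports
are the distinct connected components of the support of $\sum c_l$.
\end{lemma}
\begin{proof}
(a) Suppose that some nonzero $\mu\in\cone(c_1,c_2)$ is not such a
multiple. After conjugation, $\mu$ is antidominant with disconnected
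support. The two components are then the supports of $c_1$ and $c_2$.
So $c_1+c_2$ is not a root, and $c_1,c_2$ are both antidominant. A coroot
is a combination of simple coroots with coefficients of one sign, so it
cannot take strictly opposite signs on $c_1$ and $c_2$. This proves the
first statement and, with $\mu=c_1+c_2$, the second.

(b) If $\gen{c_l,\alpha_i^\vee}>0$, then $\gen{c_m,\alpha_i^\vee}<0$ for
some $m$, contrary to (a). So all $c_l$ are antidominant. By (K2),
$c_l+c_m$ has disconnected support for $l\neq m$.
\end{proof}

\begin{prop}[cf.\ \cite{Do26}]\label{prop:Z}
The root system $\Delta$ satisfies {\rm(Z)}.
\end{prop}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_m$ be a relation. If $\gamma_i$ is real, then
$\sum_{j\neq i}\gen{\gamma_j,\gamma_i^\vee}=-2$ and (K1) applies. If all
terms are imaginary, write the relation as $\sum c_l=\sum c'_j$ with
$c_l,c'_j\in\Dim$, and conjugate it so that this sum is antidominant.
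Unless two terms on one side add up to a root, Lemma \ref{le:im}(b) shows
that both sides are the decomposition of the sum according to the
components of its support. Then $c_1-c'_j=0$ for some $j$.
\end{proof}

The finiteness of $\Delta'$ in the next lemma is also a special case of
the main theorem of Caprace and Marquis \cite{CM18}.

\begin{lemma}\label{le:finite}
Let $V\subseteq M_\Q$ be spanned by roots and contain no imaginary root.
Then $\Delta'=\Delta\cap V$ is a finite root system in $V$, and its
reflections generate a finite subgroup $W'$ of $W$.
\end{lemma}
\begin{proof}
If $\Delta'$ is infinite, it contains distinct
$\gamma,\gamma'\in\Delta_+$ that are congruent modulo $4M$. Then
$\gen{\gamma',\gamma^\vee}$ and $\gen{\gamma,\gamma'^\vee}$ are congruent
to $2$ modulo $4$ and have the same sign. After changing the sign of
$\gamma'$ if necessary, both are $\leq-2$. So $\eta=\gamma+\gamma'$ is a
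root in $V$, hence real, and
$\gen{\eta,\gamma^\vee},\gen{\eta,\gamma'^\vee}\leq0$. Now (K1) gives
$2=\gen{\gamma,\eta^\vee}+\gen{\gamma',\eta^\vee}\leq0$, which is absurd.

Thus $\Delta'$ is finite. It is stable under its reflections, so it is a
root system. The group $W'$ is generated by the reflections in a set of
simple roots of $\Delta'$. Their Cartan matrix is invertible, so $W'$
fixes a complement of $V$ pointwise and is the Weyl group of $\Delta'$.
\end{proof}

\subsection{Saturation of positive systems}
For $\mu\in M_\Q$ put $\lceil\mu\rceil=\sum\lceil\mu_i\rceil\alpha_i$.
For integral $\mu$ the following is \cite[Lemma 5.3]{Kac}, and we adapt
Kac's proof. Note that $\lceil\mu\rceil$ need not be antidominant and may
be a real root.

\begin{lemma}\label{le:round}
Let $0\neq\mu\in M_\Q$ be antidominant, with $\mu\geq0$ and connected
support $J$. Then $\lceil\mu\rceil$ is a root.
\end{lemma}
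\begin{proof}
Let $\beta\in\Delta_+$ have maximal height subject to
$\beta\leq\lceil\mu\rceil$, and suppose that
$L=\{i\in J;\,\beta_i<\lceil\mu_i\rceil\}$ is nonempty. For $i\in L$ the
vector $\beta+\alpha_i$ is not a root, so
$\gen{\beta,\alpha_i^\vee}\geq0$. By (K4), applied to $-\mu$, the diagram
$J$ is not of finite type. Hence $L\neq J$ by (K3).

Let $L'$ be a connected component of $L$, and let $\beta'$ and $\nu$ be
the parts of $\beta$ and $\mu-\beta$ supported in $L'$. For $i\in L'$ we
have $\gen{\beta',\alpha_i^\vee}\geq\gen{\beta,\alpha_i^\vee}\geq0$. The
first inequality is strict for some $i$, because $L'$ is adjacent to a
vertex $j\in J\setminus L$, and there $\beta_j=\lceil\mu_j\rceil>0$. By
(K4), $L'$ is of finite type.

A vertex $j\notin L'$ adjacent to $L'$ lies outside $L$, so
$\mu_j-\beta_j\leq0$. Therefore
\[
\gen{\nu,\alpha_i^\vee}=\gen{\mu-\beta,\alpha_i^\vee}
-\sum_{j\notin L'}a_{ij}(\mu_j-\beta_j)\leq0\qquad(i\in L'),
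\]
and (K4) gives $\nu\leq0$. But $\beta_i\leq\lceil\mu_i\rceil-1<\mu_i$ for
$i\in L'$. This contradiction shows that $\beta=\lceil\mu\rceil$.
\end{proof}

\begin{thm}\label{thm:sat}
For every order on $M$, the positive system $P\subset\Delta$ satisfies
$\cone(P)\cap M=\gen P$.
\end{thm}
\begin{proof}
Suppose not. Among all $\lambda\in(\cone(P)\cap M)\setminus\gen P$ and
all expressions of $\lambda$ as a positive rational combination of
elements of $P$, choose one with the least number $d$ of terms and,
subject to this, the least number $r$ of real terms. We call expressions
with these values of $d$ and $r$ {\sl minimal}. For an imaginary root
$c$, let $|c|$ be the one of $\pm c$ that lies in $\Dim$.

\smallskip
{\it Step 1. If $tc$ and $t'c'$ are two imaginary terms of a minimal
expression, then $|c|+|c'|$ is not a root.}
Suppose it is. If $c,c'$ are both in $\Delta_+$ or both in $-\Delta_+$,
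then by Lemma \ref{le:im}(a) the vector $tc+t'c'\succ0$ is a positive
multiple of a single element of $P$. This contradicts the choice of $d$.

Otherwise $c-c'=\pm(|c|+|c'|)$ is an imaginary root. We run the
subtractive Euclidean algorithm, rewriting $tc+t'c'$ as
\[
t(c-c')+(t+t')c'\;\text{ if }c\succ c',\qquad
(t+t')c+t'(c'-c)\;\text{ if }c'\succ c .
\]
The new pair lies in $P$ and has one member in each of $\pm\Dim$, and its
difference is again a root by Lemma \ref{le:im}(a) and (K2). We keep the
notation $tc+t'c'$ at each stage. At some stage $tc\succeq c'$ or
$t'c'\succeq c$. Indeed, if both kinds of step occur infinitely often,
then eventually $t,t'\geq1$. If from some stage on only the first kind
occurs, then at that stage $c\succ kc'$ for all integers $k$, so
$tc\succ c'$. The remaining case is symmetric.

Say $tc\succeq c'$. The vector $tc-(\lceil t'\rceil-t')c'$ is then
$\succ0$ and lies in $\cone(c,-c')$. By Lemma \ref{le:im}(a) it is a
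positive multiple of an element of $P$. So $\lambda-\lceil t'\rceil c'$
has an expression with $d-1$ terms and lies in $\gen P$. Then
$\lambda\in\gen P$, a contradiction.

\smallskip
Fix a minimal expression. Let $x=\sum_{i=1}^rp_i\gamma_i$ be the sum of
its real terms and let $V$ be the span of the $\gamma_i$.

\smallskip
{\it Step 2. The space $V$ contains no imaginary root.}
Otherwise it contains an imaginary root $c=\sum q_i\gamma_i\in P$. Since
$c\succ0$, some $q_i$ is positive. Put
$\varepsilon=\min\{p_i/q_i;\,q_i>0\}$. Substituting
$x=\varepsilon c+\sum(p_i-\varepsilon q_i)\gamma_i$ gives an expression
with at most $d$ terms and fewer than $r$ real terms, which is
impossible.

Let $\Delta'$ and $W'$ be as in Lemma \ref{le:finite}, and let $\beta_i$
be the simple roots of the positive system $P\cap\Delta'$. We rewrite
$x=\sum x_i\beta_i$ with $x_i\geq0$. By minimality there are $r$ of these
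roots and all $x_i$ are positive.

\smallskip
{\it Step 3. We may assume that $W'$ fixes all imaginary terms.}
Let $tc$ be an imaginary term and $\bar c$ the average of the roots $wc$,
$w\in W'$. For $\beta\in\Delta'$, the roots $wc$ and $s_\beta wc$ are
equal or have pairings of strictly opposite signs with $\beta^\vee$. In
both cases their sum is a root, by (K2) and Lemma \ref{le:im}(a). So for
every $g\in W$ the supports of $gwc$ and $gs_\beta wc$ have connected
union. It follows that every conjugate of $\bar c$ has connected support,
and therefore $\bar c$ is a positive multiple of an imaginary root.

Put $v=c-\bar c\in V$ and consider the identity
\[
tc+x=(t-\varepsilon)c+\varepsilon\bar c+(x+\varepsilon v).
\]
If $\bar c\prec0$, then $v\succ0$ has a positive coordinate in the basis
$(\beta_i)$. Decrease $\varepsilon$ from $0$ until a coordinate of
$x+\varepsilon v$ vanishes. As $\varepsilon\bar c$ is a positive multiple
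of an element of $P$, we get an expression with at most $d$ terms and
fewer than $r$ real terms. This is impossible, so $\bar c\succ0$. Now
increase $\varepsilon$ from $0$ to $t$. For the same reason no coordinate
of $x+\varepsilon v$ vanishes on the way. At $\varepsilon=t$ we have a
minimal expression with the same $\beta_i$ in which $tc$ has been
replaced by $t\bar c$. We do this for each imaginary term.

\smallskip
{\it Step 4. Rounding.}
We now have a minimal expression
\[\textstyle\lambda=\sum_lt_lc_l+\sum_ix_i\beta_i,\qquad
c_l=\epsilon_l|c_l|,\quad\epsilon_l=\pm1,\]
with $W'$-invariant imaginary roots $c_l$. We are free to apply an
element of $W$ to the order and to the whole expression. So we may assume
that $\mu=\sum|c_l|$ is antidominant. By Step 1 and Lemma \ref{le:im}(b),
the $|c_l|$ are antidominant and their supports $J_l$ are disjoint.

The group $W'$ lies in the stabiliser $W_J$ of $\mu$. For $i\in J$ the
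numbers $\gen{|c_l|,\alpha_i^\vee}\leq0$ have sum zero, so they all
vanish. Hence $W_J$ fixes each $c_l$, and a vertex of $J$ adjacent to
$J_l$ belongs to $J_l$. By (K5) we can conjugate within $W_J$ so that
$W'$ lies in a finite $W_{J'}$. Then $\Delta'=\Delta_{J'}\cap V$, and
after a further conjugation $\Delta'=\Delta_I$ with $I\subseteq J$. Each
component of $I$ is contained in one $J_l$ or is disjoint from all of
them. Finally, $W_I$ is transitive on the sets of simple roots of
$\Delta_I$. So we may index the $\beta_i$ by $I$ and assume that
$\beta_i=\epsilon_l\alpha_i$ for $i\in I\cap J_l$, and that
$\beta_i=\alpha_i$ for the other $i\in I$.

Let $y_i=x_i-\lfloor x_i\rfloor\in[0,1)$. The vector
$\lambda-\sum\lfloor x_i\rfloor\beta_i$ has integral coordinates. Hence
$y_i=0$ for $i\notin\bigcup J_l$, and the part of this vector supported
in $J_l$ is
\[
\lambda_l=t_lc_l+\sum_{i\in I\cap J_l}y_i\beta_i
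=\epsilon_l\Big(t_l|c_l|+\sum_{i\in I\cap J_l}y_i\alpha_i\Big)
=\epsilon_l\big\lceil t_l|c_l|\big\rceil .
\]
The last formula and Lemma \ref{le:round} show that $\lambda_l$ is a
root. The first shows that $\lambda_l\succ0$. So
$\lambda=\sum\lambda_l+\sum\lfloor x_i\rfloor\beta_i$ lies in $\gen P$,
which is the final contradiction.
\end{proof}

\subsection{The functor of \boldmath $X(\Delta)$}
We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Delta$ be the root system of an arbitrary generalised Cartan
matrix. Then
\[\Phi_\Delta\colon\;\varprojlim_B\Mor(\,\cdot\,,X(B))\;\to\;F_\Delta\]
is an isomorphism of functors on the category of schemes. For every
subspace $V\subseteq M_\Q$ spanned by roots, the same holds for
$\Delta\cap V$ in the lattice $M\cap V$ and for the image of
$\Delta\setminus V$ in the lattice $M/(M\cap V)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:Z} and Theorem \ref{thm:sat}, $\Delta$ satisfies
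(Z) and (S). By Proposition \ref{prop:minors}, so do the other two sets
of roots. Apply Theorem \ref{thm:criterion}.
\end{proof}

For finite $\Delta$ the functor is represented by a smooth variety. The
next two propositions show that representability and smoothness do not
extend to the general case. We will use a simple construction. Let $R$ be
a set of roots and $\xi\colon M\to\R$ a linear form. Then any solution of
(\ref{eq:triple}) for the roots in $\ker\xi$ extends to $R$-data by
\begin{equation}\label{eq:extend}
(t_\alpha:t_{-\alpha})=(0:1)\qquad\text{for }\xi(\alpha)>0 .
\end{equation}
Indeed, $\xi$ takes both signs on a relation not contained in $\ker\xi$,
so both sides of the corresponding equation vanish.

\begin{prop}
If $\Delta$ is infinite, then no scheme represents $F_\Delta$.
\end{prop}
\begin{proof}
There are infinitely many real roots
$\beta_1,\beta_2,\ldots\in\Delta_+$. Choose $\xi_j\colon M\to\R$ with
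kernel $\Z\beta_j$. Define $\Delta$-data $D_j$ on $\P^1_\Q$ by taking the
identity for $\{\pm\beta_j\}$ and (\ref{eq:extend}) for the other roots.
Let $S=\Spec\prod_j\Q$. The indices $j$ form a dense proper subset of
$S$, and sets of indices correspond to open and closed subsets of $S$.
For any finite set of roots, the $D_j$ take only finitely many values on
it. So there are $\Delta$-data on $\P^1_S$ with fibre $D_j$ over $j$.
Each pair $\{\pm\alpha\}$ gives a non-constant map for at most one $j$.
Hence over a point $s\in S$ that is not an index the data are constant.

If a scheme represented $F_\Delta$, the fibre over $s$ would be mapped
into an affine open subset of it. Since $\P^1_S\to S$ is closed, the same
would hold for the fibre over some $j$. But $D_j$ is not constant.
\end{proof}

\begin{prop}
Let $A$ be indecomposable, and either affine with $n\geq4$ or indefinite
with $n\geq3$. Then $X(\Delta)$ is not isomorphic, as a pro-scheme, to an
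inverse system of smooth $\Z$-schemes.
\end{prop}
\begin{proof}
We first find a subspace $V$ for which the indecomposable elements of
the monoid $\gen{\Delta_+\cap V}$ are linearly dependent.

In the affine case number the vertices $0,\ldots,n-1$ as in
\cite[\S6.3]{Kac}, and let $\delta$ be the null root. Modulo $\delta$,
each real root is proportional to a root of the finite root system with
simple roots $\alpha_1,\ldots,\alpha_{n-1}$. Choose non-adjacent
$i,j\geq1$ and let $V$ be spanned by $\alpha_i,\alpha_j,\delta$. The
roots in $V$ lie in the two planes $\Q\alpha_i+\Q\delta$ and
$\Q\alpha_j+\Q\delta$. Each of the four open half-planes bounded by
$\Q\delta$ meets $\Delta_+$, for instance in
$\alpha_i,\alpha_j,6\delta-\alpha_i,6\delta-\alpha_j$. So each contains
an indecomposable element, whereas $\dim V=3$.

In the indefinite case the open cone given by $c_i>0$ and
$\gen{c,\alpha_i^\vee}<0$ for all $i$ is nonempty \cite[Thm.\ 4.3]{Kac},
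and its lattice points are roots. Put $v=\alpha_1-\alpha_2$. For a large
prime $p$ there is $c\in M$ of height $p$ such that $c$ and $c\pm v$ lie
in this cone. Let $V=\Q c+\Q v$. If $ac+bv\in M$, then $ap$ and $ac_3$
are integers, so $a\in\Z$. Thus all heights in $M\cap V$ are divisible by
$p$, and the three roots $c,c\pm v$ are indecomposable.

Choose a lexicographic order with $P\cap V=\Delta_+\cap V$. The elements
just found remain indecomposable in $\gen P$. So there is an equality
$\sum a_k=\sum b_l$ between nonempty sums of indecomposable elements with
$a_k\neq b_l$ for all $k,l$. The order defines a compatible family of
torus fixed $\Q$-points of the $X(B)$. By Theorem \ref{thm:sat}, the
direct limit $(\O,\mathfrak m)$ of their local rings is the localisation
of $\Q[\gen P]$ at its maximal monomial ideal. The element
$x^{a_1}\in\mathfrak m\setminus\mathfrak m^2$ divides $\prod x^{b_l}$ in
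$\O$, but divides none of the factors. This cannot happen in a direct
limit of regular local rings along local homomorphisms, because regular
local rings are factorial.
\end{proof}

\section{Ideals, pointed chains and quivers}\label{sec:appl}

\subsection{Ideals of finite root systems}
A subset $\mathcal I\subseteq\Delta_+$ is an {\sl ideal} if it contains
every $\beta\in\Delta_+$ with $\beta\leq\alpha$ for some
$\alpha\in\mathcal I$. In finite type the corresponding arrangements were
studied in \cite{ABCHT}. Their toric varieties can be singular, as they
are already for $A_3$ with the highest root removed.

\begin{thm}\label{thm:ideal}
Let $\mathcal I$ be an ideal of a finite root system, and consider
$R=\mathcal I\cup-\mathcal I$ in the lattice it generates. Then the
normal projective toric variety $X(R)$ represents $F_R$.
\end{thm}
\begin{proof}
We may assume that $\mathcal I$ contains all simple roots. We check the
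hypotheses of Theorem \ref{thm:criterion}. Write a relation as
$\sum a_i=\sum b_j$ with $a_i,b_j\in\mathcal I$. The sum has positive
square for an invariant scalar product, so some $(a_i,b_j)$ is positive.
Then $a_i-b_j$ is zero or a root, and it lies in $R\cup\{0\}$ because
$\mathcal I$ is an ideal. This proves (Z).

Condition (S) holds for $\mathcal I=\Delta_+$, and every ideal arises
from $\Delta_+$ by successively removing maximal elements. So it suffices
to show that (Z) and (S) for $R$ imply (S) for
$R\setminus\{\pm\theta\}$. Take an order, with $\theta\succ0$ say, and
let $P'\sqcup\{\theta\}$ be its positive system in $R$. Let
$\lambda\in\cone(P')\cap M$. Then $\lambda-k\theta\in\gen{P'}$ for some
$k\geq0$. If $\theta$ is a sum of two elements of $P'$, we are done.

Assume that it is not. Then each vector $a+b$ or $a\pm\theta$ with
$a,b\in P'$ that lies in $R$ lies in $P'$. By (Z), a relation in
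$P'\cup\{-\theta\}$ could always be shortened, so there is none. Hence
$P'\cup\{-\theta\}$ is also a positive system of $R$, and
$\lambda+k'\theta\in\gen{P'}$ for some $k'\geq0$. It remains to prove
the following claim: if $u=\sum b_j$ and $u+m\theta=\sum a_i$ with
$a_i,b_j\in P'$, then $u+l\theta\in\gen{P'}$ for all integers
$0\leq l\leq m$.

We may assume $m\geq1$ and use induction on the length of the relation
formed by the $a_i$, the $-b_j$ and $m$ copies of $-\theta$. Two of its
terms have sum in $R\cup\{0\}$, and they are not both $-\theta$. If they
are two $a_i$ or two $-b_j$, we combine them. If they are $a_i$ and
$-\theta$, then $a_i-\theta\in P'$ and we pass from $(u,m)$ to $(u,m-1)$.
If they are $-b_j$ and $-\theta$, then $b_j+\theta\in P'$ and we pass to
$(u+\theta,m-1)$. Finally, let them be $a_i$ and $-b_j$. If
$a_i-b_j=\pm\theta$, we omit both terms, apply the claim to
$(u-b_j,m\mp1)$ and add $b_j$. Otherwise let $e$ be the smaller of
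$a_i,b_j$ for $\succ$. Subtracting $e$ from both sums shortens the
relation, so we apply the claim to $(u-e,m)$ and add $e$.
\end{proof}

\begin{ex}
Theorem \ref{thm:ideal} fails in infinite type. Let $\mathcal I$ be the
ideal of roots of height at most $3$ in $A_3^{(1)}$, and put
$\xi(v)=v_0-v_2$. The roots of $R$ in $\ker\xi$ are
$\pm\alpha_i,\pm(\delta-\alpha_i)$ for $i=1,3$. They have odd heights, so
no three of them add up to zero. By (\ref{eq:extend}), the locus
$t_{\alpha_0}=0$ in $F_R$ contains $(\P^1)^4$. The same locus in
$X(R)_\Q$ has dimension $3$.

Nor can one leave out the imaginary roots in Theorem \ref{thm:main}. The
real roots of $A_1^{(1)}$ have odd heights, so they give no equations
(\ref{eq:triple}) at all.
\end{ex}

\subsection{Periodic chains of projective lines}
For a finite nonempty set $S\subset\Z$, consider the stable $S$-pointed
chains of projective lines of Losev and Manin over a scheme $Y$. By
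\cite[Thm.\ 3.19]{BB11a}, such a chain is equivalent to a family of
morphisms $(t_{ij}:t_{ji})\colon Y\to\P^1$ with
$t_{ij}t_{jk}t_{ki}=t_{ji}t_{kj}t_{ik}$ for distinct $i,j,k\in S$. Here
$(t_{ij}:t_{ji})$ classifies the contraction onto the chain with marked
points $s_i,s_j$.

\begin{defi}
A {\sl $\Z$-pointed chain} over $Y$ is a family of isomorphism classes of
stable $S$-pointed chains $C_S$, for all finite nonempty $S\subset\Z$,
that is compatible with contraction. For $n\geq2$ it is
{\sl $n$-periodic} if
\[(C_{\{i,j\}},s_i,s_j)\cong(C_{\{i+k,j+k\}},s_{i+k},s_{j+k})\]
whenever $n$ divides $k$ or $j-i$.
\end{defi}

For points $s_i$ in the multiplicative group, the condition says that
$s_{i+n}=qs_i$ with $q$ independent of $i$.

\begin{cor}
The moduli functor of $n$-periodic $\Z$-pointed chains is isomorphic to
$\Mor(\,\cdot\,,X(A_{n-1}^{(1)}))$.
\end{cor}
\begin{proof}
The roots of $A_{n-1}^{(1)}$ are
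$\beta_{ij}=\alpha_i+\cdots+\alpha_{j-1}$ and $\beta_{ji}=-\beta_{ij}$
for $i<j$, where the simple roots are indexed modulo $n$. The only
coincidences are $\beta_{ij}=\beta_{i+k,j+k}$ with $n$ dividing $k$ or
$j-i$. Reduction modulo $\delta$ shows that every relation
$\alpha+\beta=\gamma$ can be written, up to the order of the summands,
as $\beta_{ij}+\beta_{jk}=\beta_{ik}$. So $t_{\beta_{ij}}=t_{ij}$
identifies periodic chains with $A_{n-1}^{(1)}$-data. Apply Theorem
\ref{thm:main}.
\end{proof}

\subsection{Deformed preprojective algebras}
Let $Q$ be a quiver with $n$ vertices and no loops, with root system
$\Delta$, and let $\Pi^\zeta$ be its deformed preprojective algebra with
parameter $\zeta\in\C^n$. By a theorem of Crawley-Boevey (see
\cite{CB06}), $\Pi^\zeta$ has a representation of dimension vector $v$ if
and only if $v$ is a sum of roots $\alpha\in\Delta_+$ with
$\zeta\cdot\alpha=0$.

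\begin{cor}
Let $v\in\Z_{\geq0}^n$ and $m\geq1$. If $\Pi^\zeta$ has a representation
of dimension vector $mv$, then it has one of dimension vector $v$.
\end{cor}
\begin{proof}
Let $V=\{u\in M_\Q;\,\zeta\cdot u=0\}$ and choose a lexicographic order
with $P\cap V=\Delta_+\cap V$. By Theorem \ref{thm:sat} and
(\ref{eq:face}), the monoid $\gen{\Delta_+\cap V}$ is saturated in $M$.
\end{proof}

\end{document}
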